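\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[The Infinite Lucchesi-Younger Conjecture is false]{A counterexample to the Infinite Lucchesi-Younger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Lucchesi and Younger, every finite digraph has a set of disjoint dicuts from each of which one can pick a single edge so that the picked edges meet all dicuts. The Infinite Lucchesi-Younger Conjecture asserts the same for the finite dicuts of an arbitrary weakly connected digraph.

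We disprove this conjecture. Our counterexample has one end and maximum degree~$3$. In it, every edge set meeting all finite dicuts, and every set of disjoint finite dicuts, can be improved by a finite exchange. Even the fractional relaxation of the conjecture fails.
\end{abstract}

\maketitle

\section{Introduction}

A min-max theorem about finite graphs usually loses most of its content when it is read as an equation between infinite cardinals. Erd\H{o}s proposed to ask instead for a packing together with a cover that consists of exactly one element from each member of the packing. In this form K\H{o}nig's theorem was extended to all bipartite graphs by Aharoni~\cite{aharoni}, and Menger's theorem to all graphs by Aharoni and Berger~\cite{menger}. The purpose of this paper is to show that the theorem of Lucchesi and Younger has no such extension.

Let $D$ be a weakly connected digraph. A \emph{dicut} of $D$ is a non-empty cut whose edges all have their tails on the same side, and a \emph{dijoin} is an edge set that meets every dicut.

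\begin{theorem}[Lucchesi and Younger~\cite{LY}]\label{thm:LY}
In a finite weakly connected digraph, the least size of a dijoin equals the largest number of pairwise disjoint dicuts.
\end{theorem}

Gollin and Heuer~\cite{GH} observed that an infinite version can only hold if infinite dicuts are disregarded. Following them, we call an edge set a \emph{finitary dijoin} if it meets every finite dicut. By a \emph{packing} we mean a set of pairwise disjoint finite dicuts. An \emph{optimal pair} $(F,\cB)$ consists of a finitary dijoin $F$ and a packing $\cB$ such that $F\subseteq\bigcup\cB$ and $\abs{F\cap B}=1$ for all $B\in\cB$. The following conjecture, due to Heuer, is known as the Infinite Lucchesi-Younger Conjecture.

\begin{conjecture}[{\cite[Conjecture~1.3]{GH}}]\label{conj:LY}
There is an optimal pair for each weakly connected digraph.
\end{conjecture}

Gollin and Heuer also conjectured that the dicuts in $\cB$ can be chosen nested \cite[Conjecture~1.5]{GH}. They proved both conjectures for digraphs with a finite finitary dijoin, for digraphs in which each edge belongs to only finitely many minimal finite dicuts, for digraphs whose minimal dicuts are all finite, and for rayless digraphs \cite[Theorem~1.7]{GH}. Our main result is that both conjectures are false. Degrees and ends always refer to the underlying undirected graph.

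\begin{theorem}\label{thm:main}
There is a weakly connected digraph with one end and maximum degree~$3$ that has no optimal pair.
\end{theorem}

By the reduction in \cite[Theorem~1.6]{GH}, there is then also a countable $2$-connected counterexample in which any two vertices are separated by a finite dicut. In particular, the conjecture fails for acyclic digraphs.

In our example, neither the covering problem nor the packing problem has an optimal solution, even in the following weak sense. Call a finitary dijoin $F$ \emph{finitely minimal} if there is no finitary dijoin $F'$ with $\abs{F'\setminus F}<\abs{F\setminus F'}<\infty$. Call a packing $\cB$ \emph{finitely maximal} if there is no packing $\cB'$ with $\abs{\cB\setminus\cB'}<\abs{\cB'\setminus\cB}<\infty$. Nor is integrality the obstacle. A \emph{fractional optimal pair} consists of non-negative real weights $x_e$ on the edges and $y_B$ on the finite dicuts such that
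\begin{itemize}
\item $\sum_{e\in B}x_e\geq 1$ for every finite dicut $B$, with equality if $y_B>0$; and
\item $\sum_{B\ni e}y_B\leq 1$ for every edge $e$, with equality if $x_e>0$.
\end{itemize}

\begin{theorem}\label{thm:strong}
The digraph in Theorem~\ref{thm:main} can be chosen so that it has
\begin{enumerate}
\item no finitely minimal finitary dijoin,
\item no finitely maximal packing, and
\item no fractional optimal pair.
\end{enumerate}
\end{theorem}

Optimal solutions are known not to exist in several other infinite settings. Ahlswede and Khachatrian~\cite{AK} found a hypergraph with finite edges in which every matching can be improved by a finite exchange, and Hollom and Randall Shaw~\cite{HRS} found $3$-uniform hypergraphs without strongly maximal matchings. For weighted matchings in graphs see~\cite{ABGS}. For dicuts, Gollin, Heuer and Stavropoulos~\cite{GHS} refuted a structural infinite version of Woodall's conjecture on disjoint dijoins. The difficulty with Conjecture~\ref{conj:LY} is that the hypergraph of finite dicuts cannot be prescribed, since crossing dicuts always generate further dicuts.

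\medskip

Let us outline the proof. By subdividing edges we give them exponentially increasing weights. A finitely minimal finitary dijoin then has to follow the usual greedy rule, under which the membership of an edge is determined by the later edges. We use this rule to transmit signals. A signal is carried by a finite tree, which may be \emph{live}, \emph{dead} or neither. The main tool is a gadget, called a \emph{cable}, by which one tree acts on the edges of a prescribed walk. Whatever the state of the tree, the cable can affect an edge of the walk only if all previous edges of the walk are dead. From cables we build an infinite sequence of stages, each controlled by the later ones, whose rules are inconsistent. This last part is in the spirit of Yablo's paradox~\cite{yablo}, but it has to exclude the intermediate states as well.

The paper is organised as follows. Section~\ref{sec:prelims} fixes the notation and introduces greedy dijoins. In Section~\ref{sec:reduce} we reduce both theorems to the construction of a digraph without a greedy dijoin. Cables are the subject of Section~\ref{sec:cables}. In Section~\ref{sec:example} we construct the counterexample and prove Theorems~\ref{thm:main} and~\ref{thm:strong}. Section~\ref{sec:questions} mentions two problems that we leave open.

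\section{Basic notions and tools}\label{sec:prelims}

Our terminology for graphs follows~\cite{diestel}. Digraphs may have parallel edges, and $uv$ denotes an edge with tail $u$ and head $v$. Paths, walks and trees in a digraph may use edges in either direction, unless we call them directed.

\subsection{Dicuts and dijoins}

For a set $X$ of vertices, $\delta(X)$ is the set of edges with exactly one endvertex in $X$. Such an edge \emph{leaves} $X$ if its tail is in $X$, and \emph{enters} $X$ otherwise. Two edges of $\delta(X)$ \emph{point the same way} if both leave $X$ or both enter $X$. Thus a dicut is a non-empty set $\delta(Y)$ such that no edge enters $Y$, and we call $Y$ its \emph{out-shore}.

If $N$ is a finite set of edges of a weakly connected digraph $D$, then $D.N$ denotes the finite digraph obtained by contracting all other edges. Its dicuts are exactly the dicuts of $D$ contained in $N$. For Theorem~\ref{thm:strong}(iii) only, we need the standard polyhedral consequence of Theorem~\ref{thm:LY}.

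\begin{theorem}[{see \cite[Chapter~55]{schrijver}}]\label{thm:poly}
Let $x$ be a non-negative weighting of the edges of a finite weakly connected digraph in which every dicut has weight at least~$1$. Then $x$ is coordinatewise at least some convex combination of incidence vectors of dijoins.
\end{theorem}

\subsection{Layered digraphs and greedy dijoins}

A \emph{layered digraph} is an infinite digraph $D$ that is given as the union of a chain $D_0\subseteq D_1\subseteq\cdots$ of finite weakly connected digraphs, where $D_0$ is a single vertex. Its \emph{layer}~$k$ consists of the vertices and edges of $D_k$ that are not in $D_{k-1}$. A layered digraph comes with an enumeration $e_0,e_1,\dots$ of its edges, which lists the layers one after the other. The words \emph{first}, \emph{earlier} and \emph{later} refer to this enumeration.

A finitary dijoin $F$ of a layered digraph is a \emph{greedy dijoin} if every $e\in F$ is the first edge of some finite dicut $B_e$ with $B_e\cap F=\{e\}$.

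\subsection{Dead and live edges}

Throughout this subsection, $F$ is a greedy dijoin of a layered digraph $D$.

A set $Y\subseteq V(D)$ is a \emph{$k$-shore} if, among the edges in layers later than $k$, none enters $Y$, only finitely many leave $Y$, and none of those leaving $Y$ is in $F$. A $j$-shore is a $k$-shore for all $k\geq j$. An edge $uv$ of layer $k$ is \emph{dead} if every $k$-shore that contains $u$ also contains $v$. Informally, the later part of $F$ has already contracted $uv$.

\begin{lemma}\label{lem:dead}\leavevmode
\begin{enumerate}
\item If $Y$ is a $j$-shore, then $\delta(Y)$ contains no dead edge of a layer later than $j$.
\item If the endvertices of an edge $e$ are joined by a walk each of whose edges is dead or earlier than $e$, then $e\notin F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An edge of a layer $k>j$ does not enter $Y$. If it is dead, it does not leave $Y$ either, as $Y$ is a $k$-shore.

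(ii) Suppose that $e\in F$ lies in layer $j$. The out-shore of $B_e$ is a $j$-shore, and all edges of $B_e$ lie in layers $k\geq j$. So no edge of $B_e$ is dead or earlier than $e$. But the walk has to meet $B_e$.
\end{proof}

A \emph{tree of layer $k$} is a rooted tree $T\subseteq D_k$ with at least one edge, whose root lies in $D_{k-1}$ and whose other vertices and edges lie in layer $k$. For an edge $f$ of $T$, let $S_f$ be the vertex set of the component of $T-f$ that avoids the root. A \emph{witness} for $f$ is a set $X\subseteq V(D)$ with $X\cap V(D_k)=S_f$ such that the edges of $\delta(X)$ in layers later than $k$
\begin{itemize}
\item are finite in number,
\item do not belong to $F$, and
\item point the same way as $f$.
\end{itemize}
The edge $f$ is \emph{live} if it has a witness $X$. In that case $X$ or its complement is a $k$-shore which $f$ leaves, so $f$ is not dead.

We call $T$ \emph{live} if all its edges are live, and \emph{dead} if all its edges are dead. A tree cannot be both, but it may well be neither. The \emph{level} of an edge of $T$ is the larger of the distances in $T$ from its endvertices to the root, and the \emph{height} of $T$ is the largest level. We call $T$ \emph{$r$-dead} if all its edges of level at most $r$ are dead.

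Reversing all edges of $D$ replaces the $k$-shores by their complements. It does not change which edge sets are greedy dijoins, nor which edges are dead or live.

\section{Reduction to greedy dijoins}\label{sec:reduce}

We first show that the other assertions of our two theorems follow from Theorem~\ref{thm:strong}(i).

\begin{lemma}\label{lem:implications}
If a weakly connected digraph $D$ has an optimal pair, a finitely maximal packing or a fractional optimal pair, then it has a finitely minimal finitary dijoin.
\end{lemma}

\begin{proof}
Let $(F,\cB)$ be an optimal pair and let $F'$ be a finitary dijoin. For every $e\in F\setminus F'$, the member of $\cB$ that contains $e$ also contains an edge of $F'\setminus F$, and these edges are distinct for distinct $e$. So $F$ is finitely minimal.

Next let $\cB$ be a finitely maximal packing. Given a finite set $\mathcal C$ of finite dicuts, let $\cB'$ be the finite set of members of $\cB$ that meet $\bigcup\mathcal C$, and let $N:=\bigcup\mathcal C\cup\bigcup\cB'$. All other members of $\cB$ avoid $N$, so $\cB'$ is a largest packing in $D.N$. By Theorem~\ref{thm:LY}, we can pick one edge from each member of $\cB'$ so as to meet all dicuts in $\mathcal C$. Since the space $\prod_{B\in\cB}B$ is compact, $\cB$ is part of an optimal pair.

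Finally, let $(x,y)$ be a fractional optimal pair. For a finite edge set $N$, apply Theorem~\ref{thm:poly} to the restriction of $x$ to $D.N$. A dijoin with a positive coefficient in the convex combination uses only edges $e$ with $x_e>0$, and it meets every dicut $B\subseteq N$ with $y_B>0$ exactly once. By compactness, $D$ has a finitary dijoin $F$ such that $x_e>0$ for all $e\in F$ and $\abs{F\cap B}=1$ whenever $y_B>0$. If a finitary dijoin $F'$ differs from $F$ in finitely many edges, then
\[
\abs{F'\setminus F}\geq\sum_B y_B\abs{B\cap(F'\setminus F)}\geq\sum_B y_B\abs{B\cap(F\setminus F')}=\abs{F\setminus F'}.\qedhere
\]
\end{proof}

For a layered digraph $D$, let $D^*$ be obtained by replacing each edge $e_i$ with a directed path $R_i$ of length $2^i$ from its tail to its head.

\begin{lemma}\label{lem:greedy}
If $D^*$ has a finitely minimal finitary dijoin, then $D$ has a greedy dijoin.
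\end{lemma}

\begin{proof}
The dicuts of $D^*$ are precisely the sets obtained from a dicut of $D$ by replacing each of its edges $e_i$ with one edge of $R_i$. Hence a set $F^*\subseteq E(D^*)$ is a finitary dijoin if and only if $F:=\{e_i\mid E(R_i)\subseteq F^*\}$ is a finitary dijoin of $D$.

Let $F^*$ be finitely minimal and let $e_i\in F$. The paths $R_0,\dots,R_{i-1}$ together have fewer edges than $R_i$. So $(F\setminus\{e_i\})\cup\{e_0,\dots,e_{i-1}\}$ misses some finite dicut of $D$. This dicut meets $F$, and therefore it can serve as $B_{e_i}$.
\end{proof}

\section{Cables}\label{sec:cables}

We now describe how certain layers are added. The constructions do not depend on any dijoin. In the lemmas, $F$ is a greedy dijoin of the final layered digraph $D$.

\subsection{Steps}

Let $T$ be a tree of layer $k-1$ with root $y$, and let $g$ be an edge of $D_{k-2}$ that joins $y$ to another vertex $x$. We define a layer $k$, called a \emph{step along $g$ applied to $T$}.

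Suppose first that $g$ is directed from $x$ to $y$. Put $y':=x$. Add a new vertex $v'$ for each vertex $v\neq y$ of $T$, and two new vertices $p_f$ and $z_f$ for each edge $f$ of $T$. Then add three groups of edges, in this order, where $f=ab$ ranges over the edges and $v$ over the vertices of $T$:
\begin{enumerate}[label=(\arabic*)]
\item the edges $az_f$;
\item the edges $p_fz_f$ and $v'v$, which we call \emph{rungs};
\item the edges $bz_f$, $p_fb'$ and $f':=a'b'$.
\end{enumerate}
See Figure~\ref{fig:step}. The rung $y'y$ is a new edge parallel to $g$. The edges $f'$ and $p_fb'$ form a tree $T^+$ of layer $k$ with root $x$. It is a copy of $T$ with some additional leaves.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth]
\node (a) at (0,3.3) {$a$};
\node (b) at (5,3.3) {$b$};
\node (aa) at (0,0) {$a'$};
\node (bb) at (5,0) {$b'$};
\node (z) at (2.5,2.3) {$z_f$};
\node (p) at (2.5,1) {$p_f$};
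\draw[->,very thick] (a) -- node[above] {$f$} (b);
\draw[->,very thick] (aa) -- node[below] {$f'$} (bb);
\draw[->,very thick] (p) -- (bb);
\draw[->] (a) -- (z);
\draw[->] (b) -- (z);
\draw[->,dashed] (aa) -- (a);
\draw[->,dashed] (bb) -- (b);
\draw[->,dashed] (p) -- (z);
\end{tikzpicture}
\caption{The part of a forward step that belongs to an edge $f$ of $T$. The edges of $T$ and $T^+$ are bold, and the rungs are dashed.}
\label{fig:step}
\end{figure}

We call this a \emph{forward} step. If $g$ is directed from $y$ to $x$, we reverse all edges, add a forward step, and reverse all edges again. This is a \emph{backward} step. In both cases we require that no edge of a layer later than $k$ is incident with a vertex $z_f$ or with a vertex of $T-y$. A step is \emph{idle} if none of its rungs is in $F$.

\begin{lemma}\label{lem:step}
Every step has the following properties.
\begin{enumerate}
\item If $f'$ is dead, then so is $f$.
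\item If $T^+$ is dead, then $T$ is dead and the step is idle.
\item If $T^+$ is live, then so is $T$.
\item Suppose that $g$ is not dead and $T^+$ is $r$-dead, and let $f$ be an edge of $T$ of level $r+1$. If the step is forward and $f$ points towards the root, or if the step is backward and $f$ points away from the root, then $f$ is dead.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume that the step is forward. The edges of the first two groups join every new vertex to $D_{k-1}$. So by Lemma~\ref{lem:dead}(ii), no edge of the third group is in $F$. For every edge $f=ab$ of $T$, the three edges at $z_f$ form a dicut, and hence
\begin{equation}\label{eq:z}
az_f\in F\quad\text{or}\quad p_fz_f\in F.
\end{equation}

(i) Let $Y$ be a $(k-1)$-shore containing $a$. No edge of layer $k$ enters $Y$, so $a'\in Y$. Lemma~\ref{lem:dead}(i) gives $b'\in Y$, and then $p_f\in Y$. No edge of $F$ in layer $k$ leaves $Y$, so $z_f\in Y$ by~\eqref{eq:z}. Finally, $bz_f$ does not enter $Y$, so $b\in Y$.

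(ii) The tree $T$ is dead by (i). Every new vertex is joined to $D_{k-1}$ by a path in $T^+$ or by an edge of the first group. So no rung is in $F$, by Lemma~\ref{lem:dead}(ii).

(iii) Let $f=ab$ be an edge of $T$. A witness for $p_fb'$ meets $D_k$ only in $p_f$, and both edges of $D_k$ at $p_f$ have $p_f$ as their tail. So this witness is the out-shore of a finite dicut in which only $p_fz_f$ can belong to $F$. Hence $p_fz_f\in F$.

Suppose that $az_f\in F$ as well. The out-shore of $B_{az_f}$ contains $a$, and hence all of $D_{k-1}$, since $az_f$ is the first edge of this dicut. It therefore contains $b$, $b'$ and $p_f$, but not $z_f$. So $p_fz_f$ is a second edge of $F$ in $B_{az_f}$, a contradiction. Thus $az_f\notin F$.

Now let $X'$ be a witness for $f'$, and put
\[
X:=X'\cup S_f\cup\{z_e\mid e\in E(T)\text{ has its head in }S_f\}.
\]
In the layers later than $k$, the sets $\delta(X)$ and $\delta(X')$ agree. The only edges of layer $k$ in $\delta(X)$ are $f'$ and $az_f$. They point the same way as $f$ and are not in $F$. So $X$ is a witness for $f$.

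(iv) Let $f=ab$, so that $b$ has distance $r$ from $y$ in $T$. If $az_f\in F$, then every $(k-1)$-shore containing $a$ contains $z_f$ and hence $b$, so $f$ is dead. Otherwise $p_fz_f\in F$ by~\eqref{eq:z}, and we derive a contradiction.

Let $j\leq k-2$ be the layer of $g$. As $g$ is not dead, there is a $j$-shore $Y$ with $x\in Y$ and $y\notin Y$. The path from $x$ to $b'$ in $T^+$ consists of dead edges, so $b'\in Y$ by Lemma~\ref{lem:dead}(i). It follows successively that $p_f$, $z_f$ and $b$ lie in $Y$. By (i), the path from $b$ to $y$ in $T$ consists of dead edges too. So $y\in Y$ by Lemma~\ref{lem:dead}(i), a contradiction.
\end{proof}

\subsection{Cables along walks}

Let $W=x_0g_1x_1\dots g_\ell x_\ell$, with $\ell\geq0$, be a walk in the finite digraph constructed so far. A \emph{cable along $W$} is the following finite sequence of layers. The first layer consists of a new vertex and an edge from it to $x_\ell$. This is a tree $T_\ell$ with root $x_\ell$. For $i=\ell,\dots,1$ in turn, suppose that the tree $T_i$ with root $x_i$ has been defined, and let $h$ be its height. We add $2h+1$ steps along $g_i$, the first applied to $T_i$ and each further one to the tree produced by the step before. The roots alternate between the endvertices of $g_i$, so the last step produces a tree $T_{i-1}$ with root $x_{i-1}$. These steps form the \emph{$i$th segment} of the cable.

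The tree $T_0$, which is added last and has root $x_0$, is the \emph{control tree} of the cable. We call the cable \emph{live} or \emph{dead} if its control tree is. Edges added after the cable will be incident with its new vertices only if these lie in the control tree, so the requirement on steps is met.

\begin{lemma}\label{lem:cable}
Every cable has the following properties.
\begin{enumerate}
\item If the cable is dead, then all its steps are idle.
\item If $g_i$ is not dead, then $T_i,\dots,T_\ell$ are dead and all steps in the segments $i+1,\dots,\ell$ are idle.
\item If the cable is live, then all edges of $W$ are dead.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows by repeated application of Lemma~\ref{lem:step}(ii).

For (ii) it suffices, for the same reason, to show that $T_i$ is dead. Let $h$ be its height, and let $T_{i-1}=U_0,U_1,\dots,U_{2h+1}=T_i$ be the trees involved in the $i$th segment, so that $U_s=U_{s+1}^+$. Suppose that $U_s$ is $r$-dead, where $s\leq 2h-1$. By Lemma~\ref{lem:step}(i), so are $U_{s+1}$ and $U_{s+2}$. Of the two steps between these three trees, one is forward and one is backward. So if $f$ is an edge of $U_{s+2}$ of level $r+1$, then Lemma~\ref{lem:step}(iv) shows that $f$ or its copy $f'$ in $U_{s+1}$ is dead. In either case $f$ is dead, and so $U_{s+2}$ is $(r+1)$-dead. As $U_0$ is $0$-dead, it follows that $U_{2h}$ is $h$-dead. Hence $T_i$ is $h$-dead, that is, dead.

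If the cable is live, then $T_\ell$ is live by Lemma~\ref{lem:step}(iii). So $T_\ell$ is not dead, and (iii) follows from (ii).
\end{proof}

Note that Lemma~\ref{lem:cable}(ii) makes no assumption on the state of the control tree.

We assign to every new vertex of a cable an \emph{anchor} on $W$. The anchor of a non-root vertex of one of the trees of the cable is the root of that tree. The anchor of $z_f$ is the root of the tree containing $f$. With respect to this cable, the vertices of $W$ are their own anchors. The following is immediate from the definition of a step.
\begin{equation}\label{eq:anchor}
\parbox{0.85\textwidth}{The tail and the head of a rung in a step along $g$ are anchored at the tail and the head of $g$, respectively. The two endvertices of any other edge of the cable have the same anchor.}
\end{equation}

\section{The counterexample}\label{sec:example}

\subsection{The construction}

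We construct a layered digraph $D$ from a single vertex $o$ in stages $m=1,2,\dots$, each of which adds finitely many layers. Where we do not prescribe an order, it is arbitrary. Stage $m$ ends with the addition of $2m+2$ cables $L_{m,1},\dots,L_{m,2m+2}$, called \emph{lanes}, whose control trees have root $o$.

A cable \emph{guards} another cable if its walk contains every edge of the control tree of the latter. Suppose that $A_1,\dots,A_t$, with $t\geq0$, are cables whose control trees have root $o$. To \emph{add a guard for} $A_1,\dots,A_t$ means to add a cable along a walk $W_1\dots W_t$ starting at $o$, where $W_s$ is a closed walk from $o$ in the control tree of $A_s$ that uses all its edges. Stage $m$ has four parts.

\medskip\noindent\textbf{Squares.}
For every lane $L_{n,i}$ with $n<m$, let $T$ be its control tree. We add, as one layer, a copy $\Sigma^m_{n,i}$ of the Cartesian product of $T$ with itself, called a \emph{square}. Its vertex set is $V(T)\times V(T)$. For every edge $ab$ and every vertex $v$ of $T$, it has a \emph{row edge} from $(v,a)$ to $(v,b)$ and a \emph{column edge} from $(a,v)$ to $(b,v)$. So \emph{row $v$}, on the vertex set $\{v\}\times V(T)$, and \emph{column $v$}, on the vertex set $V(T)\times\{v\}$, are copies of $T$.

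We identify the diagonal vertex $(v,v)$ with the vertex $v$ of $T$ if $m=n+1$, and with the vertex $(v,o)$ of $\Sigma^{m-1}_{n,i}$ otherwise. In particular $(o,o)=o$. All vertices off the diagonal are new.

\medskip\noindent\textbf{Switches.}
For every square $\Sigma^m_{n,i}$ we add the following cables, in this order.
\begin{itemize}
\item For each $v$, a \emph{row cable} along a walk that starts at $(v,o)$ and uses exactly the edges of row $v$, and a \emph{column cable} along a walk that starts at $(o,v)$ and uses exactly the edges of column $v$.
\item A cable $Q^m_{n,i}$ along a walk that starts at $o$ and uses exactly the edges of column $o$ and of the control trees of these row cables.
\item A cable $K^m_{n,i}$ along a walk that starts at $o$ and uses exactly the edges of row $o$ and of the control trees of these column cables.
\item A guard $P^m_{n,i}$ for $K^m_{n,i}$.
\end{itemize}
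The cables $P^m_{n,i}$ and $Q^m_{n,i}$ are the \emph{switches} of stage $m$.

\medskip\noindent\textbf{The master cable.}
We define a linear order $\prec$ on the switches of stage $m$. Switches with a smaller index $i$ are smaller. Those with the same index $i$ are ordered by
\[
P^m_{m-1,i}\prec P^m_{m-2,i}\prec\dots\prec P^m_{n_0,i}\prec Q^m_{n_0,i}\prec\dots\prec Q^m_{m-2,i}\prec Q^m_{m-1,i},
\]
where $n_0$ is least such that $L_{n_0,i}$ exists. We add a guard $M^m$ for all switches of stage $m$, listed in \emph{decreasing} order.

\medskip\noindent\textbf{Clauses and lanes.}
Finally, we add the following cables, in this order.
\begin{itemize}
\item A guard $C^m_*$ for $M^m$, and for each odd $j\leq 2m+1$ a guard $C^m_j$ for $M^m$.
\item For each $i\leq 2m+2$, a guard $N^m_i$ for the cables $C^m_j$ with $j>i$.
\item For each $i\leq 2m+2$, the lane $L_{m,i}$. It is a guard for $N^m_i$, for the cable $C^m_j$ with $i\in\{j,j+1\}$ and, if $i\geq 2m$, for $C^m_*$.
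\end{itemize}

\medskip

This completes the definition of $D$. The walks of stage $m$ lie in the squares and control trees of stage $m$, and a walk that uses an edge of a control tree uses all its edges. The edges added in stage $m$ form a finite weakly connected subdigraph $G_m$ containing $o$. Every other vertex lies in at most two of the $G_m$, and so has finite degree.

\begin{proposition}\label{prop:nogreedy}
The layered digraph $D$ has no greedy dijoin.
\end{proposition}

For the next two subsections we assume, for a contradiction, that $F$ is a greedy dijoin of $D$.

\subsection{The rules obeyed by a greedy dijoin}

We begin with a tool for finding witnesses.

\begin{lemma}\label{lem:witness}
Let $f$ be an edge of a control tree $T$ of layer $k$. Let $X_0$ consist of $S_f$ and finitely many vertices of squares that lie outside $D_k$. Suppose that
\begin{enumerate}
\item every edge of a square that lies in $\delta(X_0)$ points the same way as $f$ and is not in $F$; and
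\item every step along such an edge or along $f$ is idle.
\end{enumerate}
Then $f$ is live.
\end{lemma}

\begin{proof}
Starting with $X_0$, go through the cables added after $T$ in their order, and include each new vertex of a cable if its anchor has been included. Let $X$ be the resulting set. Then $X\cap V(D_k)=S_f$, and in particular $o\notin X$. The control trees of lanes are anchored at $o$, so $X$ and $X_0$ contain the same vertices of squares. Hence in all sufficiently late stages the squares avoid $X$, and then, by induction, so do the cables. Thus $X$ and $\delta(X)$ are finite.

Control trees added before $T$ avoid $X$, and a control tree added after $T$ lies on the same side of $\delta(X)$ as its root. So $f$ is the only edge of a control tree in $\delta(X)$. Now consider an edge of $\delta(X)$ in a layer later than $k$. If it lies in a square, then (i) applies to it. Otherwise, by~\eqref{eq:anchor}, it is a rung of a step along an edge $g\in\delta(X)$, and it points the same way as $g$. Here $g$ is $f$ or an edge of a square. By (i) and (ii), the rung points the same way as $f$ and is not in $F$. So $X$ is a witness for $f$.
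\end{proof}

\begin{lemma}\label{lem:guards}\leavevmode
\begin{enumerate}
\item A cable with a live guard is dead.
\item If a cable is not a lane and all its guards are dead, then it is live.
\item If $A\prec A'$ are switches of the same stage, then $A$ is live or $A'$ is dead.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from Lemma~\ref{lem:cable}(iii).

If a cable is not a lane, then no non-root vertex of its control tree lies in a square. By Lemma~\ref{lem:witness} with $X_0=S_f$, the cable is therefore live as soon as all steps along edges of its control tree are idle. Together with Lemma~\ref{lem:cable}(i), this proves (ii).

For (iii), suppose that $A'$ is not dead. The only guard of $A$ is the master cable of its stage. The walk of this cable traverses the control tree of $A'$, and hence an edge that is not dead, before it uses any edge of the control tree of $A$. By Lemma~\ref{lem:cable}(ii), all steps along the latter edges are idle. So $A$ is live.
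\end{proof}

The next lemma describes how the lanes of a stage control its master cable.

\begin{lemma}\label{lem:master}
Let $m\geq1$, and write $L_i$ for $L_{m,i}$.
\begin{enumerate}
\item If $L_{2m}$, $L_{2m+1}$ and $L_{2m+2}$ are dead, then $M^m$ is dead.
\item If there is an odd $j\leq 2m+1$ such that $L_1,\dots,L_{j-1}$ are live and $L_j$ and $L_{j+1}$ are dead, then $M^m$ is dead.
\item Suppose that one of $L_{2m},L_{2m+1},L_{2m+2}$ is live. Suppose also that for every odd $j\leq 2m+1$, one of $L_j,L_{j+1}$ is live or one of $L_1,\dots,L_{j-1}$ is dead. Then $M^m$ is live.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:guards}(i) and (ii). The only guard of $N^m_i$ is $L_i$, so $N^m_i$ is dead if $L_i$ is live, and live if $L_i$ is dead. The guards of $C^m_*$ are $L_{2m},L_{2m+1},L_{2m+2}$, and those of $C^m_j$ are $N^m_1,\dots,N^m_{j-1},L_j,L_{j+1}$. So in (i) the guard $C^m_*$ of $M^m$ is live, in (ii) its guard $C^m_j$ is live, and in (iii) all its guards are dead.
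\end{proof}

A lane, in turn, is controlled by its switches in the later stages. Part (i) of the following lemma is where the finiteness of the dicuts is essential.

\begin{lemma}\label{lem:lane}
Let $L=L_{n,i}$ be a lane, let $m>n$, and write $P^t$ and $Q^t$ for $P^t_{n,i}$ and $Q^t_{n,i}$.
\begin{enumerate}
\item If $Q^t$ is dead for all $t>n$, then $L$ is dead.
\item If $Q^t$ is dead for $n<t\leq m$ and $P^m$ is live, then $L$ is dead.
\item If $P^t$ and $Q^t$ are dead for $n<t<m$, while $P^m$ and $Q^m$ are live, then $L$ is live.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sigma^t$ and $K^t$ for $\Sigma^t_{n,i}$ and $K^t_{n,i}$. The row edges of $\Sigma^t$ are used only by the walks of its row cables and of $K^t$, and its column edges only by those of its column cables and of $Q^t$. So Lemmas~\ref{lem:cable} and~\ref{lem:guards} yield the following facts about $\Sigma^t$.
\begin{enumerate}[label=(\alph*)]
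\item If $Q^t$ is dead, then the row cables are live, and so all row edges are dead.
\item If $P^t$ is live, then $K^t$ is dead and the column cables are live, and so all column edges are dead.
\item If $P^t$ and $Q^t$ are dead, then $K^t$ is live and the column cables are dead, and so all steps along column edges are idle.
\item If $P^t$ and $Q^t$ are live, then $K^t$ and the row cables are dead, and so all steps along row edges are idle.
\end{enumerate}
Every row and every column contains a diagonal vertex, which lies in an earlier layer. So in each of the cases (a) and (b), no edge of $\Sigma^t$ is in $F$, by Lemma~\ref{lem:dead}(ii).

Let $T$ be the control tree of $L$, let $k$ be its layer, and let $f=ab$ be an edge of $T$.

For (i) and (ii), suppose that a $k$-shore $Y$ contains $a$ but not $b$. As long as $Q^{n+1},\dots,Q^t$ are dead, it follows by induction from (a) and Lemma~\ref{lem:dead}(i) that $Y$ contains row $a$ of $\Sigma^t$ and avoids row $b$. So some column edge of $\Sigma^t$ leaves $Y$. In (i) this gives infinitely many edges leaving $Y$, which is impossible. In (ii) it contradicts (b) and Lemma~\ref{lem:dead}(i) for $t=m$. Hence $f$ is dead.

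For (iii), let $X_0$ be the union of the sets $S_f\times V(T)$ in the squares $\Sigma^t$ with $n<t<m$ and the set $V(T)\times S_f$ in $\Sigma^m$. This is consistent with the identifications. Indeed, each of these sets contains $(v,v)$ if and only if $v\in S_f$, and for $t<m$ the same holds for $(v,o)$. In particular $X_0\cap V(D_k)=S_f$. Since $X_0$ avoids column $o$ of $\Sigma^m$, it avoids all other squares.

Thus the edges of squares in $\delta(X_0)$ are the column edges corresponding to $f$ in the squares $\Sigma^t$ with $n<t<m$, and the row edges corresponding to $f$ in $\Sigma^m$. They point the same way as $f$. They are not in $F$, as (a) or (b) applies to each of these squares. All steps along them are idle by (c) and (d), and there are no steps along $f$, since lanes have no guards. So $f$ is live by Lemma~\ref{lem:witness}.
\end{proof}

\subsection{The rules are inconsistent}

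From now on we use only Lemmas~\ref{lem:guards}, \ref{lem:master} and~\ref{lem:lane}, and the fact that no cable is both live and dead. By Lemma~\ref{lem:guards}, the switches of stage $m$ satisfy the following.
\begin{enumerate}[label=(S\arabic*)]
\item If $M^m$ is live, then all of them are dead. If $M^m$ is dead, then all of them are live.
\item If one of them is not dead, then all smaller ones are live.
\item If one of them is not live, then all larger ones are dead.
\end{enumerate}

\begin{lemma}\label{lem:mu}
For every lane $L_{n,i}$ there is an $m>n$ such that $P^m_{n,i}$ is not dead.
\end{lemma}

\begin{proof}
Suppose not, and choose $m>n$ with $2m>i$. Let $l\in\{2m,2m+1,2m+2\}$. For all $t>m$ we have $P^t_{n,i}\prec Q^t_{m,l}$, so $Q^t_{m,l}$ is dead by (S3). Hence $L_{m,l}$ is dead by Lemma~\ref{lem:lane}(i). Now $M^m$ is dead by Lemma~\ref{lem:master}(i), and so $P^m_{n,i}$ is live by (S1), a contradiction.
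\end{proof}

Let $\mu(n,i)$ denote the least $m$ as in Lemma~\ref{lem:mu}. The next lemma turns the mere absence of liveness in stage $n$ into definite information about a later stage.

\begin{lemma}\label{lem:transfer}
Suppose that the lane $L_{n,i}$ is not live.
\begin{enumerate}
\item The lane $L_{s,i}$ is dead whenever $n<s<\mu(n,i)$.
\item If $i<2n+2$, then there is an $s$ with $\mu(n,i)\leq s<\mu(n,i+1)$ such that $M^s$ is not live and $L_{s,1},\dots,L_{s,i}$ are live.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m:=\mu(n,i)$. In every stage $t$ with $n<t<m$, the switch $P^t_{n,i}$ is dead, and by (S3) so are all larger switches. If $Q^m_{n,i}$ were live, then $P^m_{n,i}$ would be live by (S2), and $L_{n,i}$ would be live by Lemma~\ref{lem:lane}(iii). So $Q^m_{n,i}$ is not live. By (S3) we conclude:
\begin{equation}\label{eq:larger}
\text{for $n<t\leq m$, all switches larger than $Q^t_{n,i}$ are dead.}
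\end{equation}

(i) Let $n<s<m$. By~\eqref{eq:larger}, the switch $Q^t_{s,i}$ is dead for $s<t\leq m$. Since $P^m_{s,i}\prec P^m_{n,i}$, the switch $P^m_{s,i}$ is live by (S2). So $L_{s,i}$ is dead by Lemma~\ref{lem:lane}(ii).

(ii) Let $m':=\mu(n,i+1)$. Then $m'>m$ by~\eqref{eq:larger}. By (S1), the cable $M^m$ is not live. So there is a largest $s<m'$ for which $M^s$ is not live, and $s\geq m$. By (S1), all switches of the stages $t$ with $s<t<m'$ are dead. For $l\leq i$, the switches $P^{m'}_{s,l}$ and $Q^{m'}_{s,l}$ are smaller than $P^{m'}_{n,i+1}$, and hence live by (S2). So $L_{s,l}$ is live by Lemma~\ref{lem:lane}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nogreedy}]
We prove two claims, each for all $n\geq1$.

\medskip\noindent\emph{Claim 1. For every odd $j$ with $3\leq j\leq 2n+1$, one of $L_{n,j-1},L_{n,j},L_{n,j+1}$ is live.}

Suppose not. Lemma~\ref{lem:transfer}(ii) for $i=j-1$ gives an $s$ with $n<s<\mu(n,j)$ such that $L_{s,1},\dots,L_{s,j-1}$ are live. For $i=j$ it gives $\mu(n,j)<\mu(n,j+1)$. So both $L_{s,j}$ and $L_{s,j+1}$ are dead by Lemma~\ref{lem:transfer}(i). Hence $M^s$ is dead by Lemma~\ref{lem:master}(ii), and $P^s_{n,j}$ is live by (S1). This contradicts $s<\mu(n,j)$.

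\medskip\noindent\emph{Claim 2. For every odd $j\leq 2n+1$, one of $L_{n,j},L_{n,j+1}$ is live.}

Suppose not. Lemma~\ref{lem:transfer}(ii) for $i=j$ gives an $s$ with $n<s<\mu(n,j+1)$ such that $M^s$ is not live and $L_{s,1},\dots,L_{s,j}$ are live. By Lemma~\ref{lem:transfer}(i), the lane $L_{s,j+1}$ is dead. We check the hypotheses of Lemma~\ref{lem:master}(iii) for stage $s$. One of its last three lanes is live by Claim~1. For odd $j'\leq j$ the lane $L_{s,j'}$ is live, and for odd $j'>j$ the dead lane $L_{s,j+1}$ is among $L_{s,1},\dots,L_{s,j'-1}$. So $M^s$ is live, a contradiction.

\medskip

By the two claims and Lemma~\ref{lem:master}(iii), every master cable is live. So all switches are dead by (S1), which contradicts Lemma~\ref{lem:mu}.
\end{proof}

\subsection{Bounding the degrees}

We can now prove our main results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:strong}]
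By Proposition~\ref{prop:nogreedy} and Lemma~\ref{lem:greedy}, the subdivision $D^*$ has no finitely minimal finitary dijoin.

In $D^*$ we replace each vertex $v$ of $D$ by a strongly connected digraph $H_v$, and attach the edges formerly incident with $v$ to distinct vertices of degree $2$ in $H_v$. For $v\neq o$, let $H_v$ be a sufficiently long directed cycle. Let $H_o$ consist of a ray $u_0u_1\dots$ directed away from $u_0$, a ray $w_0w_1\dots$ directed towards $w_0$, and directed paths of length $2$ from $w_0$ to $u_0$ and from $u_i$ to $w_i$ for all $i\geq1$. The resulting digraph $H$ is weakly connected and has maximum degree $3$.

No dicut separates two vertices of a strongly connected subdigraph, so $H$ and $D^*$ have the same dicuts. Hence $H$ has no finitely minimal finitary dijoin. By Lemma~\ref{lem:implications}, it has no optimal pair, no finitely maximal packing and no fractional optimal pair.

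It remains to show that $H$ has only one end. Let $Z\subseteq V(H)$ be finite. One weak component $C$ of $H_o-Z$ contains all but finitely many vertices of $H_o$. Recall that each $G_m$ is finite and weakly connected and contains $o$, and that every other vertex of $D$ lies in at most two of the $G_m$. So for all but finitely many $m$, the part of $H$ that arises from the edges of $G_m$ and its vertices other than $o$ avoids $Z$ and meets $H_o$ only in $C$. Each of its vertices is then joined to $C$ by a path avoiding $Z$. Thus one weak component of $H-Z$ contains all but finitely many vertices of $H$.
\end{proof}

\section{Two remaining problems}\label{sec:questions}

Our construction makes no attempt to preserve planarity. In finite planar digraphs, Theorem~\ref{thm:LY} translates by duality into a min-max theorem for directed cycles and feedback arc sets, so the planar case is of particular interest.

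\begin{question}
Does every weakly connected planar digraph have an optimal pair?
\end{question}

Gollin and Heuer also relate Conjecture~\ref{conj:LY} to a problem of Aharoni on hypergraphs. In their version \cite[Conjecture~6.2]{GH}, it asks whether a hypergraph with finite edges has an optimal pair of a matching and a cover, provided that every finite set of its edges has one. Theorem~\ref{thm:main} does not decide this. Theorem~\ref{thm:LY} supplies optimal pairs for the sets of all dicuts inside a finite edge set, but not for arbitrary finite sets of dicuts.

\end{document}
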